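# A short proof that the two differential Galois groups of an inflated 𝒟-module coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Hai and dos Santos proved that the full and the restricted differential Galois groups of an inflated 𝒟-module on a smooth projective scheme over a discrete valuation ring are equal. Their proof rests on the homotopy exact sequence for stratified fundamental groups and on an extension of a theorem of Esnault and Hai. We give a direct proof that uses neither. We write the Galois group of the special fibre as the stabilizer of one subspace, and lift the corresponding subbundle by parallel transport. The argument works for proper schemes and any residue field. It also shows that both groups become constant over the completion of the base.

## 1. Introduction

Let $R$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$. Assume that $R$ contains a field $k$ mapping isomorphically onto $R/\pi R$. Put $R_n=R/(\pi^{n+1})$ and $\hat R=\varprojlim R_n$. Let $X$ be a smooth $R$-scheme of finite type with geometrically connected fibres, and let $\xi\in X(R)$. We write $X_n$ and $\xi_n$ for the base changes to $R_n$, so that $X_0$ is the special fibre.

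Let $M$ be a vector bundle on $X$ with an action of the ring $\mathcal D_{X/R}$ of all relative differential operators, and put $V=\xi^*M$. A *tensor construction* is a finite sum
$$t(M)=\bigoplus_i M^{\otimes a_i}\otimes (M^\vee)^{\otimes b_i}.$$
Let $\langle M\rangle_\otimes$ be the category of $\mathcal O_X$-coherent $\mathcal D_{X/R}$-modules that are subquotients of tensor constructions. The two Galois groups are defined as follows [DHdS, §7].

* The *full* group $\mathrm{Gal}'(M)$ is the flat affine $R$-group scheme given by Tannakian duality [Sa, II.4.1], [DH]. Thus $\xi^*$ is a tensor equivalence
$$\langle M\rangle_\otimes\ \xrightarrow{\ \sim\ }\ \mathrm{Rep}_R\big(\mathrm{Gal}'(M)\big) \tag{1}$$
onto the category of representations on finitely generated $R$-modules.
* The *restricted* group $\mathrm{Gal}(M)$ is the spectrum of the image of $R[\mathrm{GL}(V)]\to R[\mathrm{Gal}'(M)]$.

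The natural map $\mathrm{Gal}'(M)\to\mathrm{Gal}(M)$ need not be an isomorphism. Its source can fail to be of finite type, even when $X$ is proper [HdS].

The module $M$ is called *inflated* if it is the pull-back of an $\mathcal O$-coherent $\mathcal D_{\mathbf X/k}$-module on a model $\mathbf X$ of $X$ over a smooth $k$-subalgebra of $R$.

### The known result and its proof

**Theorem** (Duong–Hai–dos Santos [DHdS, Theorem 8.2]). *If $k$ is algebraically closed, $X$ is projective over $R$ and $M$ is inflated, then $\mathrm{Gal}'(M)\to\mathrm{Gal}(M)$ is an isomorphism.*

The only proof I know of in the literature is the original one, which occupies §§8–9 of [DHdS]. It uses:

* the homotopy exact sequence for stratified fundamental group schemes, due to Zhang [Z] and dos Santos [dS], together with the Tannakian exactness criterion of [EHS];
* an extension to discrete valuation rings of [EH, Theorem 5.10], saying that a relative 𝒟-stable subbundle of an inflated module is a quotient of an inflated module. This is proved with socle series, an induction on the order of differential operators, and spreading out to models;
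* a four-step argument deducing from these that a certain functor is full.

### What is new

We replace all of this by two short lemmas, and obtain a stronger statement. An inflated module carries a stratification relative to $k$ (see §2), and this is the only property of it that we use.

**Theorem 1.** *Let $k$ be any field and let $X$ be proper over $R$. Let $M$ be a vector bundle on $X$ with a $k$-stratification, for example an inflated module. Then:*

(a) *The map $\mathrm{Gal}'(M)\to\mathrm{Gal}(M)$ is an isomorphism.*

(b) *There is an isomorphism $\mathrm{Gal}(M)\otimes_R\hat R\simeq H\otimes_k\hat R$, where $H$ is the differential Galois group of $M|_{X_0}$ at $\xi_0$.*

Part (a) contains the theorem of [DHdS], in every characteristic. Apart from (1), which defines the group in question, the proof uses only the five classical facts listed in §2.

### Sources of the ideas

The construction in Lemma 2 is an instance of Grothendieck's principle that crystals extend over nilpotent thickenings [G]. Combining such a principle with the existence theorem follows his treatment of specialization of the étale fundamental group [SGA1, X].

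Hai and dos Santos [HdS] have used the existence theorem in this subject for a different purpose: they show that $R[\mathrm{Gal}'(M)]$ is a free $R$-module when $R$ is complete and $X$ is proper. For $R=\mathbf C[[\pi]]$ they also describe 𝒟-modules by representations of the topological fundamental group of $X_0$. Part (b) is an algebraic form of the familiar constancy of monodromy in that setting.

Lemma 3 is a variant of the easy half of the compatibility of differential Galois groups with extension of constants; compare [K, §1.3].

## 2. Standard facts

A *subbundle* of a vector bundle is a subsheaf that is locally a direct summand.

Call two morphisms $a,b\colon Z\to Y$ *close* if they agree on a closed subscheme of $Z$ defined by a nilpotent ideal. This is an equivalence relation.

Let $Y$ be a scheme over a ring $\Lambda$. A *$\Lambda$-stratification* on an $\mathcal O_Y$-module $E$ assigns to every pair of close $\Lambda$-morphisms $a,b\colon Z\to Y$ an isomorphism
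$$\varepsilon_{a,b}\colon b^*E\xrightarrow{\ \sim\ }a^*E .$$
These must be compatible with pull-back in $Z$ and satisfy $\varepsilon_{a,b}\,\varepsilon_{b,c}=\varepsilon_{a,c}$. A close pair is a morphism from $Z$ to some infinitesimal neighbourhood of the diagonal of $Y\times_\Lambda Y$, so this is the usual notion. Stratifications pass to pull-backs and to tensor constructions of vector bundles.

We use the following results.

**(F1)** [BO, 2.10–2.11]. If $Y$ is smooth over $\Lambda$, a $\Lambda$-stratification is the same as a $\mathcal D_{Y/\Lambda}$-module structure. In particular, a subbundle $N$ is 𝒟-stable if and only if $\varepsilon_{a,b}(b^*N)=a^*N$ for all close $\Lambda$-morphisms $a,b$ with affine source.

**(F2)** [BO, 2.16]. On a smooth scheme over a field, an $\mathcal O$-coherent 𝒟-module is locally free.

**(F3)** Grothendieck's existence theorem [EGA, 5.1.4]. Let $Y$ be proper over $\hat R$. Then $F\mapsto(F/\pi^{n+1}F)_n$ is an equivalence from coherent sheaves on $Y$ to compatible systems of coherent sheaves on the schemes $Y\otimes R_n$.

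**(F4)** Chevalley's lemma [W, 3.5 and 16.1]. Let $V_0$ be a finite-dimensional $k$-vector space and $H\subset\mathrm{GL}(V_0)$ a closed subgroup scheme. Every finite-dimensional representation of $H$ is a subquotient of some $t(V_0)$. Moreover, $H$ is the scheme-theoretic stabilizer in $\mathrm{GL}(V_0)$ of a subspace of some $t(V_0)$.

(In [W, 16.1] the subspace lies in a finite-dimensional representation of $\mathrm{GL}(V_0)$. Write that representation as $U'/U''$ with $U''\subset U'\subset t(V_0)$, and take the inverse image of the subspace in $U'$.)

**(F5)** [Se, §1.5]. Every element of a flat Hopf algebra over $R$ lies in a subcomodule that is finitely generated over $R$.

**Inflated modules.** A $k$-stratification on a vector bundle on $X$ gives an $R$-stratification, by keeping only pairs of $R$-morphisms. This is the $\mathcal D_{X/R}$-module structure meant in Theorem 1.

Let $u\colon X\to\mathbf X$ be the map to a model, and let $\mathbf M$ be an $\mathcal O$-coherent $\mathcal D_{\mathbf X/k}$-module. By (F1) and (F2), $u^*\mathbf M$ is a vector bundle with the $k$-stratification $(a,b)\mapsto\varepsilon_{ua,ub}$. The resulting $\mathcal D_{X/R}$-module is the inflation $\mathrm{Inf}_X(\mathbf M)$ of [DHdS, §8.2]. So Theorem 1 applies to all inflated modules.

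## 3. Proof of Theorem 1

From now on $X$ is proper over $R$. Let $T=t(M)$ be a tensor construction, with its $k$-stratification. Put $T_n=T|_{X_n}$, and let $T_{\hat R}$ be the pull-back of $T$ to $X_{\hat R}=X\otimes_R\hat R$. For a coherent subsheaf $N\subset T_{\hat R}$, write $N(\xi)$ for the image of $\xi^*N$ in $\xi^*T\otimes_R\hat R$.

The section $\xi_n\colon\operatorname{Spec}R_n\to X$ is close to the constant map
$$c_n\colon\operatorname{Spec}R_n\longrightarrow\operatorname{Spec}k\xrightarrow{\ \xi_0\ }X_0\subset X .$$
The isomorphisms $\varepsilon_{\xi_n,c_n}$ are compatible as $n$ varies. Their limit is the *parallel transport along $\xi$*,
$$\tau_T\colon\ \xi_0^*T\otimes_k\hat R\ \xrightarrow{\ \sim\ }\ \xi^*T\otimes_R\hat R .$$
It is the identity modulo $\pi$, and $\tau_{t(M)}=t(\tau_M)$.

### Lifting a submodule

**Lemma 2.** *Let $N_0\subset T_0$ be an $\mathcal O$-coherent $\mathcal D_{X_0/k}$-submodule, and put $W_0=\xi_0^*N_0$. Then there is an $\mathcal O$-coherent $\mathcal D_{X_{\hat R}/\hat R}$-submodule $N\subset T_{\hat R}$ with*
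$$N(\xi)=\tau_T(W_0\otimes_k\hat R).$$

*Proof.* By (F2) applied to $T_0/N_0$, the subsheaf $N_0$ is a subbundle.

Let $a\colon Z\to X_n$ be a $k$-morphism with $Z$ affine. The closed subscheme $a^{-1}(X_0)\subset Z$ is defined by a nilpotent ideal, and $X_0$ is smooth over $k$. Hence the restriction $a^{-1}(X_0)\to X_0$ extends to a $k$-morphism $b\colon Z\to X_0$. As maps to $X$, the morphisms $a$ and $b$ are close. Define the subbundle
$$N_a:=\varepsilon_{a,b}(b^*N_0)\subset a^*T .$$
Any other $k$-morphism $b'\colon Z\to X_0$ close to $a$ is close to $b$, so $\varepsilon_{b,b'}(b'^*N_0)=b^*N_0$ by (F1). By the cocycle condition, $N_a$ does not depend on $b$. Consequently its formation commutes with pull-back in $Z$.

Let $a$ run through the inclusions of the affine open subsets of $X_n$. The $N_a$ glue to a subbundle $N_n\subset T_n$, and $a^*N_n=N_a$ for every $a$ as above. These subbundles have three properties.

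1. $N_{n+1}|_{X_n}=N_n$, because $N_a$ depends only on $a$ as a map to $X$.
2. $N_n$ is $\mathcal D_{X_n/R_n}$-stable. Indeed, if $a$ and $a'$ are close, the same $b$ serves for both, so $\varepsilon_{a,a'}(N_{a'})=N_a$.
3. $\xi_n^*N_n=\varepsilon_{\xi_n,c_n}(W_0\otimes_kR_n)$, by taking $a=\xi_n$ and $b=c_n$.

By property 1 and (F3), the maps $T_n\to T_n/N_n$ are the reductions of a map $q\colon T_{\hat R}\to Q$ of coherent sheaves. By properness, a coherent sheaf on $X_{\hat R}$ whose stalks vanish along $X_0$ is zero. Nakayama's lemma therefore shows that $q$ is surjective. Put $N=\ker q$.

Let $\mathcal DN\subset T_{\hat R}$ be the 𝒟-submodule generated by $N$. It is quasi-coherent, hence coherent. By property 2, $q(\mathcal DN)\subset\pi^{n+1}Q$ for all $n$. By Krull's intersection theorem the stalks of $q(\mathcal DN)$ vanish along $X_0$, so $q(\mathcal DN)=0$. Thus $N$ is 𝒟-stable.

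Finally, $N(\xi)=\ker(\xi^*q)$ because $\xi^*$ is right exact. The finitely generated $\hat R$-module $\xi^*Q$ is $\pi$-adically separated. So a vector lies in $N(\xi)$ exactly when its reduction lies in $\xi_n^*N_n$ for every $n$. Property 3 gives the stated formula. ∎

### Passing from $\hat R$ to $R$

Write $G'=\mathrm{Gal}'(M)$. If $R$ is complete, the next lemma is immediate from (1).

**Lemma 3.** *For every $\mathcal O$-coherent 𝒟-submodule $N\subset T_{\hat R}$, the submodule $N(\xi)\subset\xi^*T\otimes_R\hat R$ is stable under $G'_{\hat R}$.*

*Proof.* Push forward along the affine map $X_{\hat R}\to X$, and so regard $N$ as a quasi-coherent $\mathcal D_{X/R}$-submodule of $T\otimes_R\hat R$. The ring $\hat R$ is the directed union of its finitely generated $R$-submodules $F$, and each $F$ is free. Hence $N$ is the directed union of the modules
$$N_F=N\cap(T\otimes_RF).$$
Each $N_F$ is a subobject of $T\otimes_RF\simeq T^{\oplus\operatorname{rk}F}$ in $\langle M\rangle_\otimes$. By (1), the image of $\xi^*N_F$ in $\xi^*T\otimes_RF$ is an $R[G']$-subcomodule. The union of these images is $N(\xi)$. Therefore the coaction sends $N(\xi)$ into
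$$N(\xi)\otimes_RR[G']=N(\xi)\otimes_{\hat R}\hat R[G'] .\qquad ∎$$

### Conclusion

Let $\rho\colon G'\to\mathrm{GL}(V)$ be the natural representation. Put $B=R[G']$, and let $A\subset B$ be the image of $R[\mathrm{GL}(V)]$. Part (a) says that $A=B$.

*Step 1: $A[1/\pi]=B[1/\pi]$.* This is well known and holds for any $M$. Let $f\in B$. By (F5), $f$ lies in a finitely generated subrepresentation $U\subset B$. It is the matrix coefficient of $U$ given by the vector $f$ and the counit. By (1), $U$ is a subquotient of some $t(V)$. Over the field $K$, a matrix coefficient of a subquotient is a matrix coefficient of the ambient representation: lift the vector and extend the linear form. The matrix coefficients of $t(V)\otimes K$ lie in $A[1/\pi]$, so $f\in A[1/\pi]$.

*Step 2: $A\cap\pi B=\pi A$.* Put $V_0=V/\pi V$, and let $H\subset\mathrm{GL}(V_0)$ be the scheme-theoretic image of $\rho\otimes k$. Thus $k[H]\subset B/\pi B$. By (F4), $H$ is the stabilizer of a subspace $W_0\subset t(V_0)$ for some $t$. Put $T=t(M)$.

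The subspace $W_0$ is a $G'$-subrepresentation of $t(V_0)=\xi^*(T/\pi T)$. By (1), it is the fibre of an $\mathcal O$-coherent 𝒟-submodule $N_0\subset T/\pi T=T_0$. By Lemmas 2 and 3, the group $G'_{\hat R}$ stabilizes $t(\tau_M)(W_0\otimes_k\hat R)$.

Identify $V\otimes_R\hat R$ with $V_0\otimes_k\hat R$ by $\tau_M$. We have shown that $\rho_{\hat R}$ factors through the stabilizer $H\otimes_k\hat R$ of $W_0\otimes_k\hat R$. This gives a homomorphism of Hopf algebras
$$\varphi\colon\ k[H]\otimes_k\hat R\longrightarrow B\otimes_R\hat R .$$
Its image is the image of $\hat R[\mathrm{GL}(V)]$, which is $A\otimes_R\hat R$ because $\hat R$ is flat over $R$. Modulo $\pi$, the map $\varphi$ therefore factors as
$$k[H]\twoheadrightarrow A/\pi A\longrightarrow B/\pi B .$$
Since $\tau_M$ is the identity modulo $\pi$, this composite is the inclusion $k[H]\subset B/\pi B$. Hence $A/\pi A\to B/\pi B$ is injective, as claimed.

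*Proof of (a).* The module $B$ is torsion-free. So Step 2 shows that if $f\in B$ and $\pi f\in A$, then $f\in A$. By Step 1, every $f\in B$ satisfies $\pi^mf\in A$ for some $m$. Hence $A=B$.

*Proof of (b).* By (a), $\varphi$ is surjective. A nonzero element of the free $\hat R$-module $k[H]\otimes_k\hat R$ has the form $\pi^mx$ with $x$ nonzero modulo $\pi$. Then $\varphi(x)\neq0$, because $\varphi$ is injective modulo $\pi$. Since $B\otimes_R\hat R$ is torsion-free, $\varphi(\pi^mx)\ne0$. So $\varphi$ is an isomorphism.

It remains to identify $H$. Since $k[H]\subset B/\pi B$, representations of $H$ have the same subobjects and morphisms when viewed as representations of $G'$. By (F4), they are exactly the subquotients of the various $t(V_0)$. So (1) restricts to a tensor equivalence $\langle M|_{X_0}\rangle_\otimes\simeq\mathrm{Rep}_k(H)$ given by $\xi_0^*$. Thus $H$ is the differential Galois group of $M|_{X_0}$. ∎

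**Remark.** Properness was used only in Lemma 2, to pass from the system $(N_n)$ to $N$. This explains the affine counterexample of [DHdS, Examples 7.11 and 8.3]. In characteristic zero, take $X=\mathbf A^1_R$ and $M=\mathcal O_X\,e$ with $\nabla e=-d(\pi x)\,e$. The special fibre of $M$ is trivial. The diagonal line in $(\mathcal O_X\oplus M)|_{X_0}$ lifts to the formal subbundle spanned by $(1,\exp(\pi x)\,e)$, which is not algebraic.

## Appendix. Standard sequences with constant centres

The other principal result of [DHdS], Corollary 6.10, is independent of the theorem above. It is the following proposition under additional hypotheses of smoothness, liftability and linear reductivity. Hai and dos Santos removed those hypotheses and gave a short proof [HdS, Theorem 3.1(1)], so the statement is theirs. The proof below starts as theirs does. It ends with a direct computation in place of their appeal to [DHdS, Corollary 5.11] and to a fibrewise isomorphism criterion.

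Here $R$ is any complete discrete valuation ring with residue field $k$, and $G=\operatorname{Spec}A$ is a flat group scheme of finite type over $R$. Let $\mathfrak H$ be a flat closed formal subgroup of the $\pi$-adic completion of $G$, and let $I_n\subset A$ be the ideal of $\mathfrak H\otimes R_n$. The *blowup* $\mathcal N^\infty_{\mathfrak H}(G)$ is the spectrum of $\bigcup_nA[\pi^{-n-1}I_n]$. The *standard sequence* of a generic isomorphism $\mathcal G\to G$ is obtained by repeatedly taking the Néron blowup of the image of $\mathcal G\otimes k$.

**Proposition.** *Let $\cdots\to G_1\to G_0=G$ be Néron blowups with centres $C_n\subset G_n\otimes k$. Suppose that every map $C_{n+1}\to C_n$ is an isomorphism. Then this is the standard sequence of $\mathcal N^\infty_{\mathfrak H}(G)\to G$ for some flat closed formal subgroup $\mathfrak H$.*

*Proof.* Put $B=\bigcup_nR[G_n]\subset A[1/\pi]$ and $\mathcal G=\operatorname{Spec}B$. Each map $G_{n+1}\otimes k\to G_n\otimes k$ factors through $C_n$. So $\mathcal G\otimes k=\varprojlim C_n$, and this maps isomorphically onto every $C_n$. Hence the given sequence is the standard sequence of $\mathcal G\to G$, and $B=A+\pi B$.

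By iteration, $A\to B/\pi^{n+1}B$ is surjective for all $n$. These quotients are flat Hopf algebras over $R_n$. They define a flat closed formal subgroup $\mathfrak H$ with $I_n=A\cap\pi^{n+1}B$. The sets $\pi^{-n-1}I_n=\pi^{-n-1}A\cap B$ have union $B$, so $\mathcal G=\mathcal N^\infty_{\mathfrak H}(G)$. ∎
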